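# Stability threshold and non-uniqueness for super-Gaussons of the logarithmic power nonlinear Schrödinger equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** The logarithmic-power nonlinear Schrödinger equation (logp-NLS) has the exact stationary states $e^{-|x|^{2p}}$, called super-Gaussons. Their linear stability has so far been supported by numerical evidence in one dimension. We prove it for every $p>1$ and every dimension $d$, and show that it does not decide the nonlinear dynamics. There is a critical exponent $p_*(d)$ below which the super-Gausson is orbitally stable. Above it, arbitrarily small perturbations escape within a time independent of their size, and the super-Gausson itself is the initial datum of infinitely many finite-energy weak solutions. We show that $p_*(1)=1<p_*(2)\le p_*(3)<2$ and that $p_*(d)/d\to(\sqrt2-1)/4$. In particular, every one-dimensional super-Gausson with $p>1$ is nonlinearly unstable.

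## 1. Introduction

The logarithmic nonlinear Schrödinger equation (log-NLS) of Białynicki-Birula and Mycielski [1] has Gaussian solitary waves, the Gaussons. Its Cauchy problem is uniquely solvable [2], and the Gaussons are orbitally stable [3,4]. Modified equations can behave differently. Carles and Su [5] found unstable Gaussons in a repulsive potential, and Ardila [6] recently obtained stable and unstable explicit waves for a spatially weighted logarithm.

To describe flat-top states, Susanto [7] proposed the logp-NLS
$$
i\psi_t=-\Delta\psi+f(|\psi|^2)\psi,\qquad f(a^2)=-4p^2|\ln a|^{\beta}(\ln a+c),\qquad x\in\mathbb R^d, \tag{1}
$$
with $\beta=1-1/p$ and $c=1+(d-2)/(2p)$. It has the stationary solution $\phi=e^{-r^{2p}}$, where $r=|x|$. In [7] the spectrum of the linearization was computed numerically for $d=1$, $p=2$ and found to be imaginary, and a rigorous stability analysis was posed as an open problem. We know of no later work on it. The obstacle is that $f$ is only Hölder continuous at $|\psi|=1$, which is exactly the height of $\phi$. The theory of [8] therefore does not apply.

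Throughout, $p>1$. Let $G(\rho)=\int_0^\rho f$, and define
$$
M(u)=\int|u|^2,\qquad E(u)=\int|\nabla u|^2+G(|u|^2)
$$
on $W=\{u\in H^1:G(|u|^2)\in L^1\}$. A *solution* with datum $\psi_0\in W$ is a distributional solution $\psi\in L^\infty([0,\infty);H^1)\cap C([0,\infty);L^2)$ such that $\psi(0)=\psi_0$ and, for all $t$,
$$
\psi(t)\in W,\qquad M(\psi(t))=M(\psi_0),\qquad E(\psi(t))\le E(\psi_0).
$$
This is the type of weak solution used in [6]. Solutions exist for every datum (Lemma 3). For $d=1$, radial means even.

The linearization at $\phi$ is $\mathcal L(v,w)=(L_-w,-L_+v)$, where
$$
L_-=-\Delta+f(\phi^2),\qquad L_+=-\Delta+f(\phi^2)+2\phi^2f'(\phi^2)
$$
are the Friedrichs realizations in $L^2$.

**Theorem 1.** *For all $d\ge1$ and $p>1$, the spectrum of $\mathcal L$ is discrete and lies on the imaginary axis.*

**Theorem 2.** *For each $d\geq 1$ there is $p_*(d)\in[1,\infty)$ with the following properties.*

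*(a) Let $1<p<p_*(d)$. For every $\varepsilon>0$ there is $\eta>0$ such that every solution with $\|\psi_0-\phi\|_2<\eta$ and $E(\psi_0)<E(\phi)+\eta$ satisfies*
$$
\sup_{t\ge0}\,\inf_{\theta,x_0}\|\psi(t)-e^{i\theta}\phi(\cdot-x_0)\|_{H^1}<\varepsilon .
$$
*The only solution with datum $\phi$ is $\psi\equiv\phi$.*

*(b) Let $p>p_*(d)$. There are $\kappa,T_0>0$ such that every radial solution whose datum is real, with $|\psi_0|\ne\phi$, $M(\psi_0)=M(\phi)$ and $E(\psi_0)\le E(\phi)$, satisfies*
$$
\max_{0\le t\le T}\big\||\psi(t)|-\phi\big\|_2\ge\kappa\,T^{p+d/4}\qquad(0<T\le T_0). \tag{2}
$$
*Such data exist with $\psi_0-\phi\in C_c^\infty$ arbitrarily small in $H^1\cap C^2$. Moreover, a solution with datum exactly $\phi$ satisfies (2), and there are infinitely many solutions with datum $\phi$.*

*(c) The sequence $p_*(d)$ is nondecreasing, and*
$$
p_*(1)=1<p_*(2)\le p_*(3)<2,\qquad \lim_{d\to\infty}\frac{p_*(d)}d=\frac{\sqrt2-1}4 .
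$$

Instability without an unstable eigenvalue is known for smooth nonlinearities at degenerate solitons [9]. Here it comes from a scale-invariant problem at the top of the profile, which also destroys uniqueness. That problem is a sign-changing version of the Alt–Phillips problem [10], for which Savin and Yu [11] studied the minimality of the radial cone.

We also borrow the constrained positivity criterion of [12], the weighted energies used for travelling fronts in [13], and Chetaev's function for homogeneous potentials [14]. The passage from a Liouville theorem to a quantitative bound by rescaling follows the strategy of [15,16].

We use the constants
$$
q=1+\beta,\qquad \gamma=4p^2c=2p(2p+d-2),\qquad m=4p+d-2,\qquad \ell=2+2/d .
$$
Constants $C$ and $\kappa$ are positive and may change from line to line.

## 2. A reduced model for the core

Near the origin, write $|\psi|\approx1-S$ with $S=r^{2p}-V$. To leading order the stationary equation is $\Delta S=\gamma|S|^\beta$, that is,
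$$
\Delta V=N(x,V):=\gamma\big(r^{2p-2}-|r^{2p}-V|^\beta\big). \tag{3}
$$
Its energy is
$$
U(V)=\int|\nabla V|^2+b(x,V),\qquad b=2\int_0^VN(x,\xi)\,d\xi=-2\gamma r^{4p-2}\Psi_\beta(V/r^{2p}),
$$
where $\Psi_\beta(z)=\int_0^z(|1-\zeta|^\beta-1)\,d\zeta$. We have
$$
|N|\le\gamma\min(|V|^\beta,|V|/r^2),\qquad b\ge0\ \text{ if }V\le r^{2p}. \tag{4}
$$
Hence $U$ is continuous on the space $\mathcal H$ of real functions with
$$
\|V\|_{\mathcal H}^2=\int|\nabla V|^2+\frac{V^2}{1+r^2}<\infty .
$$
The space $C_c^\infty(\mathbb R^d)$ is dense in $\mathcal H$, and so is $C_c^\infty(\mathbb R^d\setminus\{0\})$ if $d\ge2$. The rescaling $V\mapsto\lambda^{2p}V(\cdot/\lambda)$ multiplies $U$ by $\lambda^m$. Its generator is $ZV=2pV-x\cdot\nabla V$, and homogeneity gives
$$
2N\,ZV=(4p-2)\,b-x\cdot\nabla[b(x,V(x))]. \tag{5}
$$

Dropping the angular gradient shows that $U(V)$ is at least the average over directions $e$ of $U(V(|\cdot|e))$. So if $U(V)<0$ for some $V$, the same holds for a radial function. Likewise, if $U(V)\le0$ for some $V\neq0$, this holds for a nonzero radial function. We define
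$$
p_*(d)=\inf\{p>1:\ \inf_{\mathcal H}U<0\}.
$$

**Radial profiles.** Radial weak solutions of $\Delta S=\gamma|S|^\beta$ are classical and nondecreasing in $r$. If $S(0)<0$, then $S'>0$ for $r>0$, and $S$ is determined by $S(0)$. Indeed, the equation is Lipschitz away from $S=0$. Near the zero of $S$ one takes $S$ as the independent variable, and the resulting system is Lipschitz in $(r,S')$. Thus all radial solutions that are negative somewhere are rescalings of one another.

**Lemma 1.** *(i) If a radial solution with $S(0)<0$ meets $r^{2p}$, then $\inf U<0$.*

*(ii) If $\inf U<0$, no radial solution $V\in\mathcal H$ of (3) exceeds $r^{2p}$ anywhere.*

*Proof.* (i) Let $R$ be the first zero of $V=r^{2p}-S$. Since $S(R)>0$, ODE uniqueness gives $V'(R)<0$. Multiplying (3) by $2ZV$, integrating over $r<R$ and using (5), we get
$$
mU(V1_{r<R})=-R\int_{r=R}V_r^2<0 .
$$

(ii) On a large ball, $U$ has a negative minimum among radial $H^1_0$ functions. The minimum is attained because $|b|\le C|V|^q$ with $q<2$. By (4), the minimizer exceeds $r^{2p}$ somewhere, and it vanishes on the boundary.

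By scaling, every entire radial solution $V$ that exceeds $r^{2p}$ somewhere therefore has a first zero $R$, with $V'(R)<0$. Since $N<0$ for $V<0$, we get $r^{d-1}V'\le R^{d-1}V'(R)<0$ for all $r>R$. So $|V|$ increases there, at least linearly if $d=1$. Hence $V\notin\mathcal H$. ∎

**Proposition 2.** *If $1<p<p_*(d)$, then $U>0$ on $\mathcal H\setminus\{0\}$. If $p>p_*(d)$, then $\inf U<0$. Moreover, $p_*(d)$ is finite and Theorem 2(c) holds.*

*Proof.* **One dimension.** The solution with $S(0)=-1$ satisfies $S'^2=4p^2(1+\operatorname{sgn}(S)|S|^q)$. Let $r(L)$ be the point where $S=L$. As $L\to\infty$, the quantity $2p\,(r(L)-L^{1/(2p)})$ tends to
$$
\int_0^1\frac{ds}{\sqrt{1-s^q}}+\int_0^\infty\Big(\frac1{\sqrt{1+s^q}}-s^{-q/2}\Big)ds
=\frac{\sqrt\pi\,\Gamma(1+\frac1q)}{\Gamma(\frac12+\frac1q)}\Big(1+\frac1{\cos(\pi/q)}\Big).
$$
Here we used the beta integral and the reflection formula. The result is negative because $1<q<2$. So $S$ crosses $r^{2p}$, and Lemma 1(i) gives $\inf U<0$ for every $p>1$.

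**Monotonicity for $d\ge2$.** For radial $V\in C_c^\infty(\mathbb R^d\setminus\{0\})$, write $V=r^{2p}z(\sigma)$ with $\sigma=m\ln r$. An integration by parts gives $U(V)=|\mathbb S^{d-1}|\gamma m^{-1}I_p(z)$, where
$$
I_p(z)=D_\mu(z)-2\int_{\mathbb R} e^\sigma\Psi_\beta(z)\,d\sigma,\qquad D_\mu(z)=\int_{\mathbb R} e^\sigma(\mu^2z'^2-z^2)\,d\sigma,
$$
and $\mu^2=c+2+1/c$. The term $D_\mu$ corresponds to $\|\nabla V\|_2^2$. Since $c\ge1$, the number $\mu$ is nonincreasing in $p$ and increasing in $d$. The latter shows that $p_*(d)$ is nondecreasing.

For $z\ge0$, the ratio $\Psi_\beta(z)/\beta$ is nondecreasing in $\beta$, because $(s^\beta-1)/\beta$ is. Thus for $p'>p$, with $\beta'=1-1/p'$, and for $z\ge0$,
$$
I_{p'}(z)\le\frac{\beta'}\beta I_p(z)-\Big(\frac{\beta'}\beta-1\Big)D_\mu(z). \tag{6}
$$
Suppose $U(V)\le0$ for some $V\ne0$. We may take $V$ radial and, by (4), nonnegative. Approximating $V$ by nonnegative test functions and using (6), we find $\inf U<0$ for every $p'>p$. This proves the first two assertions.

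**Lower bounds.** Concavity gives $2\Psi_\beta(z)\le\beta z^2$, so $b\ge-\gamma\beta V^2/r^2$. For $d\ge3$, Hardy's inequality yields $U\ge0$ whenever $(2p-2)(2p+d-2)\le(d-2)^2/4$. Therefore
$$
p_*(d)\ge1+\tfrac14\Big(\sqrt{d^2+(d-2)^2}-d\Big). \tag{7}
$$

For $d=2$, put $s=r^{2p}$, so that
$$
U=4\pi p\int_0^\infty\big(V_s^2-2\Psi_\beta(V/s)\big)s\,ds .
$$
Let $V\ge0$ be a radial test function and let $\beta\le1/2$. If $V\le s$ everywhere, then $U\ge0$. Otherwise, rescale so that $s=1$ is the largest root of $V(s)=s$.

On $s>1$ we have $2\Psi_\beta(z)\le-\beta z^2$. This region contributes to the integral at least
$$
\int_1^\infty(sV_s^2+\beta V^2/s)\,ds\ge\sqrt\beta\,V(1)^2=\sqrt\beta .
$$
On $s<1$ we have $V\le1+\sqrt{D|\ln s|}$ with $D=\int_0^1sV_s^2\,ds$. Also $\Psi_\beta\le2\beta\Psi_{1/2}\le2\beta z^{3/2}$. This region contributes at least $D-C\beta(1+D)$, with $C$ absolute. The total is positive for small $\beta$, so $p_*(2)>1$.

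**Upper bounds.** Fix $\mu_0\in(2,\sqrt8)$. The infimum of $\int e^\sigma z'^2/\int e^\sigma z^2$ is $1/4$, so some test function $z\ge0$ satisfies $\int e^\sigma(\mu_0^2z'^2-2z^2)<0$. Moreover, $2\Psi_1(kz)/k^2\to z^2$ as $k\to\infty$. For a fixed large $k$, we thus have $I_p(kz)<0$ whenever $\mu\le\mu_0$ and $p\ge p_0(\mu_0)$.

The condition $\mu^2<8$ means $(d-2)/(2p)<2+2\sqrt2$. So $p_*(d)$ is finite and $\limsup p_*(d)/d\le(\sqrt2-1)/4$, which matches (7).

Finally, take $d=3$, $p=2$ and $V=(1-r^2)_+^2$, so that $S=2r^2-1$ on $r<1$. Subtracting the energy of $r^4$ from that of $S$ gives
$$
\begin{aligned}
\frac{U(V)}{4\pi}&=\int_0^1\Big(16r^2+\tfrac{80}3\operatorname{sgn}(S)|S|^{3/2}-\tfrac{128}3r^6\Big)r^2dr\\
&=\frac{109}{270}-\frac{5\sqrt2}{12}\Big(\frac\pi2-\ln(1+\sqrt2)\Big)<0.404-0.589\cdot0.689<0 .
\end{aligned}
$$
By continuity in $p$, we conclude that $p_*(3)<2$. ∎

## 3. Variational structure and weak solutions

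**Conservation laws and existence.** Put $\rho=|\psi|^2$, $j=\operatorname{Im}(\bar\psi\nabla\psi)$ and $P(\rho)=\rho f(\rho)-G(\rho)$. Every solution satisfies, in distributions,
$$
\rho_t+2\operatorname{div}j=0,\qquad
j_t=\tfrac12\nabla\Delta\rho-2\operatorname{div}\operatorname{Re}(\nabla\psi\otimes\nabla\bar\psi)-\nabla P(\rho). \tag{8}
$$
To see this, mollify (1) in $x$, treating $f\psi$ as a source term. The source enters the momentum law as $2\operatorname{Re}(f\bar\psi\nabla\psi)-\nabla(f\rho)$. One can pass to the limit because $|f\psi|\le C(1+|\psi|^{\ell/2})$ is bounded in $L^2_{\rm loc}$.

**Lemma 3.** *Every $\psi_0\in W$ is the datum of a solution, which can be chosen radial if $\psi_0$ is. If data $\psi_{0,n}$ converge to $\psi_0$ in $L^2$ and $E(\psi_{0,n})\to E(\psi_0)$, then any corresponding solutions have a subsequence converging in $C([0,T];L^2)$, for all $T$, to a solution with datum $\psi_0$.*

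*Proof.* Choose smooth $f_n$, constant near $0$ and near $\infty$, with $f_n\to f$ locally uniformly on $(0,\infty)$ and
$$
|f_n|\le C(1+|\ln\rho|^q),\qquad f_n\ge-C(1+\rho^{1/d}).
$$
The regularized equation has a globally Lipschitz nonlinearity. It has a unique global $H^1$ solution $\psi_n$, which conserves mass and the corresponding energy $E_n$ [17, Ch. 3]. Dominated convergence gives $E_n(\psi_0)\to E(\psi_0)$. The Gagliardo–Nirenberg inequality
$$
\|u\|_\ell^\ell\le C\|\nabla u\|_2\|u\|_2^{1+2/d} \tag{9}
$$
bounds $\psi_n$ in $L^\infty H^1$. Hence $\partial_t\psi_n$ is bounded in $L^\infty H^{-1}_{\rm loc}$. By the mass law, a smoothly cut-off mass outside radius $R$ changes at rate $O(1/R)$.

A subsequence therefore converges in $C([0,T];L^2)$, and the limit solves (1) and conserves mass. The energy inequality follows from weak lower semicontinuity and Fatou's lemma applied to $G_n(\rho)+C(\rho+\rho^{\ell/2})\ge0$. The same compactness argument proves the second assertion. ∎

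**The energy near the super-Gausson.** Put $g(a)=G(a^2)$. For $u\in W$, let
$$
v=|u|-\phi,\qquad K(u)=\int|\nabla u|^2-|\nabla|u||^2\ge0 .
$$
Since $2\Delta\phi=g'(\phi)$,
$$
E(u)-E(\phi)=K(u)+\int|\nabla v|^2+B(x,v),\qquad B=v^2\int_0^1(1-\theta)g''(\phi+\theta v)\,d\theta . \tag{10}
$$
With $s=-\ln a$, we have
$$
g''(a)=8p^2\big[|s|^\beta(s-c-q)+c\beta\operatorname{sgn}(s)|s|^{-1/p}\big].
$$
In particular, the quadratic form of $L_+$ is
$$
Q(h)=\int|\nabla h|^2+\tfrac12g''(\phi)|h|^2,\qquad \tfrac12g''(\phi)=4p^2r^{2p-2}(r^{2p}-c-q)+\frac{\gamma\beta}{r^2},
$$
with domain $X=\{h\in H^1: h/r\in L^2,\ r^{2p-1}h\in L^2\}$.

The formula for $g''$ gives $g''(a)\ge-C(|1-a|^{-1/p}+(a-1)_+^{\ell-2})$. Integrating in $\theta$, we obtain
$$
B\ge-Cv^2(1-\phi+|v|)^{-1/p}-C|v|^\ell . \tag{11}
$$
If $r$ is small and $2|v|\le r^{2p}$, then $g''(\phi+\theta v)\ge\kappa r^{-2}$. Also, $g''(a)\to+\infty$ as $a\to0$. Together with (11), these facts give, for $r$ sufficiently small or sufficiently large,
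$$
B\ge\kappa(1+r^{-2})v^2-C|v|^\ell-Cr^{-2}v^21_{\{2|v|>r^{2p}\}} . \tag{12}
$$
Finally, since $f(a^2)\sim-\gamma|a-1|^\beta$ as $a\to1$,
$$
\lambda^{2-4p}B(\lambda y,\lambda^{2p}V)\to b(y,V)\qquad(\lambda\to0), \tag{13}
$$
locally uniformly in $(y,V)$.

**The scale of a perturbation.** Let $\omega_\lambda=1+(\lambda^2+r^2)^{-1}$. Define $\lambda(u)$ as the unique positive root of
$$
\int\omega_\lambda v^2=\lambda^m ,
$$
with $\lambda(u)=0$ if $v=0$. The map $u\mapsto\lambda(u)$ is continuous on $L^2$, and $\|v\|_2^2\le\lambda(u)^m$.

If $\lambda(u)\le\lambda\le1$, then
$$
K(u)+\tfrac12\|\nabla v\|_2^2\le E(u)-E(\phi)+C\lambda^m . \tag{14}
$$
Indeed, the first term on the right of (11) is bounded in absolute value by $C\omega_\lambda v^2$ on $r>\lambda$, and by $C|v|^q$ on $r<\lambda$. Hölder's inequality gives $\int_{r<\lambda}|v|^q\le C\lambda^m$. The last term of (11) is absorbed using (9).

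The next lemma splits the energy into a nonlinear core part and a quadratic outer part.

**Lemma 4.** *Suppose $\lambda_n\to0$, $\lambda(u_n)\le2\lambda_n$ and $E(u_n)-E(\phi)\le\lambda_n^m$. Put*
$$
V_n(y)=\lambda_n^{-2p}v_n(\lambda_ny),\qquad h_n=\lambda_n^{-m/2}v_n,\qquad \mathcal E_n=\lambda_n^{-m}\big(E(u_n)-E(\phi)-K(u_n)\big).
$$
*Then $\|V_n\|_{\mathcal H}$, $\|h_n\|_{H^1}$ and $\lambda_n^{-m}K(u_n)$ are bounded by constants depending only on $p$ and $d$. If $V_n\rightharpoonup V$ and $h_n\rightharpoonup h$, then $h\in X$ and*
$$
\liminf\mathcal E_n\ge U(V)+Q(h).
$$
*If in addition $V=0$, $h=0$ and $\lambda_n=\lambda(u_n)$, then $\liminf\mathcal E_n>0$.*

*Proof.* The bounds follow from (14). They give $\lambda_n^{-m}\int|v_n|^\ell=O(\lambda_n^{m/d})$, so the terms $|v|^\ell$ are negligible. Pass to a subsequence that realizes the lower limit and converges almost everywhere. Fix a large $R$ and split the integral in (10) into three regions.

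On $r<R\lambda_n$, use the variable $y$. By (11), the rescaled $B$ is bounded below by $-C|V_n|^q$, which converges in $L^1_{\rm loc}$. By (13) and Fatou's lemma, this region contributes in the limit at least $\int_{|y|<R}|\nabla V|^2+b(y,V)$.

On $1/R<r<R$, the rescaled $B$ is bounded below by $-C_Rh_n^2$ and converges to $\frac12g''(\phi)h^2$. This region contributes at least $\int_{1/R<r<R}|\nabla h|^2+\frac12g''(\phi)h^2$.

On the remaining set $\Omega_n$ we use (12). The Sobolev inequality on dyadic annuli gives
$$
\int_{|y|>1}|V_n|^\ell|y|^{-2+(d-2)/d}\le C\|V_n\|_{\mathcal H}^\ell .
$$
Therefore
$$
\int_{\{|y|>R,\ 2|V_n|>|y|^{2p}\}}\frac{V_n^2}{|y|^2}\le C\int_{|y|>R}|V_n|^\ell|y|^{-2-4p/d}\le CR^{-m/d}.
$$
So $\Omega_n$ contributes at least $\kappa\int_{\Omega_n}\omega_{\lambda_n}h_n^2-CR^{-m/d}-o(1)$.

Fatou's lemma gives $h/r\in L^2$. Letting $R\to\infty$ and using $\mathcal E_n\le1$, we obtain $h\in X$ and the inequality.

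If $V=0$ and $h=0$, local compactness shows that the first two regions contribute $o(1)$ to $\int\omega_{\lambda_n}h_n^2$. This integral equals $1$ when $\lambda_n=\lambda(u_n)$. Hence $\liminf\mathcal E_n\ge\kappa$. ∎

## 4. Stability and dynamics

### 4.1. Linear stability

The form $Q$ can be diagonalized explicitly with respect to the weight $r^{2p-2}$.

**Proposition 5.** *If $h\in X$ and $h\perp\phi$ in $L^2$, then $Q(h)\ge0$. Equality holds only on the span of $\partial_1\phi,\dots,\partial_d\phi$.*

*Proof.* Put $s=r^{2p}$. Let $H_k$ be a spherical harmonic of degree $k$; for $d=1$ these are $1$ and $\operatorname{sgn}x$. Direct computation gives
$$
L_+\big(H_k\phi\,F(s)\big)=-4p^2s^\beta H_k\phi\Big[sF''+(c-2s)F'+qF-\frac{\alpha_k(\alpha_k+c-1)}sF\Big],
$$
where $\alpha_k$ is the positive root of
$$
\alpha(\alpha+c-1)=c\beta+\frac{k(k+d-2)}{4p^2}.
$$
By Laguerre's equation, the functions $e_{kn}=H_k\,s^{\alpha_k}L_n^{(2\alpha_k+c-1)}(2s)\,e^{-s}\in X$ satisfy
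$$
L_+e_{kn}=8p^2(n+\alpha_k-q/2)\,r^{2p-2}e_{kn}. \tag{15}
$$
As $H_k$ runs over a basis of harmonics, they form an orthogonal basis of $L^2(r^{2p-2}dx)$. We normalize them in that space.

Since $C_c^\infty(\mathbb R^d\setminus\{0\})$ is dense in $X$, identity (15) holds in the form sense. The $e_{kn}$ are therefore also an orthogonal basis of $X$ for the norm $\big(Q(h)+4p^2(c+q)\int r^{2p-2}|h|^2\big)^{1/2}$, and they diagonalize $Q$.

One checks that $\alpha_1=q/2$. So $Q\ge0$ on all sectors $k\ge1$, with kernel spanned by the $\partial_j\phi$. If $d=1$, then also $\alpha_0=q/2$. The additional null vector $|\phi'|$ is not orthogonal to $\phi$, which settles this case.

Let $d\ge2$ and let $h=\sum h_ne_{0n}$ be radial. Then $\beta<\alpha_0<q/2$. Put $\nu=q/2-\alpha_0\in(0,\frac12)$, $\xi=\alpha_0+\beta$ and $\phi_n=\int\phi\,e_{0n}$. With $(\cdot)_n$ the Pochhammer symbol, the standard integrals
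$$
\int_0^\infty s^{z-1}e^{-s}L_n^{(a)}(s)\,ds=\Gamma(z)\frac{(a+1-z)_n}{n!},\qquad \int_0^\infty s^ae^{-s}L_n^{(a)}(s)^2ds=\frac{\Gamma(n+a+1)}{n!}
$$
give
$$
\frac{\phi_n^2}{\phi_0^2}=\frac{(\xi)_n^2}{n!\,(2\alpha_0+c)_n}.
$$
The constraint is $\sum h_n\phi_n=0$. By the Cauchy–Schwarz inequality,
$$
\nu|h_0|^2\le\Sigma\sum_{n\ge1}(n-\nu)|h_n|^2,\qquad \Sigma=\sum_{n\ge1}\frac\nu{n-\nu}\,\frac{\phi_n^2}{\phi_0^2}.
$$
Since $Q(h)=8p^2\sum_{n\ge0}(n-\nu)|h_n|^2$, it suffices to show that $\Sigma<1$.

We have $2\alpha_0+c\ge\xi+1$ and $\xi<2$, so $(\xi)_n/(2\alpha_0+c)_n\le2/(n+2)$. Also $(n-\nu)^{-1}\le2/[(1-\nu)(n+1)]$ for $n\geq1$. Gauss's summation formula then gives
$$
\Sigma\le\frac{2\nu}{1-\nu}\sum_{n\ge1}\frac{(\xi)_n}{(3)_n}=\frac{2\nu}{1-\nu}\cdot\frac\xi{2-\xi}.
$$
Finally, $2-\xi-4\nu=3(\alpha_0-\beta)>0$. Hence $\Sigma<(1-2\nu)/(1-\nu)<1$. ∎

*Proof of Theorem 1.* Both $L_\pm$ have compact resolvent. For every $z\in\mathbb C$, the operator $\mathcal L-z:D(L_+)\times D(L_-)\to L^2\times L^2$ is thus a compact perturbation of an invertible one. So the spectrum consists of eigenvalues.

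Since $L_-\phi=0$ and $\phi>0$, we have $L_-\ge0$ with kernel $\mathbb C\phi$. Suppose $L_-w=zv$ and $-L_+v=zw$ with $\operatorname{Re}z\ne0$. Then $v\perp\phi$ and
$$
\bar z\langle L_-w,w\rangle+zQ(v)=0 .
$$
Taking real parts and using Proposition 5, we get $\langle L_-w,w\rangle=0$. Hence $L_-w=0$, so $v=0$ and then $w=0$. The resolvent set is therefore nonempty, the resolvent is compact, and the spectrum is discrete and imaginary. ∎

### 4.2. Nonlinear stability below the threshold

*Proof of Theorem 2(a).* We claim that there is $\delta\in(0,1)$ such that, if $\lambda(u)\le\delta$ and $v\perp\partial_j\phi$ for all $j$, then
$$
E(u)-E(\phi)+\delta^{-1}\big(M(u)-M(\phi)\big)^2\ge\delta\,\lambda(u)^m . \tag{16}
$$
Otherwise, take counterexamples $u_n$ with $\delta=1/n$. Then $\lambda_n=\lambda(u_n)>0$, since (16) is trivial when $v=0$. Apply Lemma 4 along a subsequence.

By (14), $E(u_n)-E(\phi)\ge-C\lambda_n^m$. The failure of (16) thus forces
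$$
2\langle\phi,v_n\rangle+\|v_n\|_2^2=M(u_n)-M(\phi)=o(\lambda_n^{m/2}).
$$
So $h$ is orthogonal to $\phi$ and to all $\partial_j\phi$. Also $U(V)+Q(h)\le\liminf\mathcal E_n\le0$. Propositions 2 and 5 give $V=0$ and $h=0$, which contradicts the last assertion of Lemma 4. This proves (16).

Now let $\operatorname{dist}(t)=\inf_{x_0}\||\psi(\cdot+x_0,t)|-\phi\|_2$, a continuous function of $t$. While it stays below a small fixed constant, the infimum is attained, and the minimizing translate $u$ satisfies the hypotheses of (16). Then $\operatorname{dist}(t)^2\le\lambda(u)^m\le C\eta$. For small $\eta$, continuity extends this to all $t$, and (14) gives
$$
K(u)+\|v\|_{H^1}^2\le C\eta .
$$

It remains to recover the phase. If $K(u_n)\to0$ and $|u_n|\to\phi$ in $H^1$, a subsequence converges in $L^2$ and weakly in $H^1$ to $\zeta\phi$ with $|\zeta|=1$. Moreover,
$$
\|\nabla\phi\|_2^2+\|\phi\nabla\zeta\|_2^2\le\lim\|\nabla u_n\|_2^2=\|\nabla\phi\|_2^2 .
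$$
So $\zeta$ is constant and the convergence is strong in $H^1$. This proves stability.

If $\psi_0=\phi$, then $\psi(t)$ lies on the orbit of $\phi$ for all $t$. The right side of (1) vanishes on this orbit, so $\psi_t=0$. ∎

### 4.3. Dynamics of the core

In the rest of Section 4, $p>p_*(d)$. We shall see that the core is governed by the Boussinesq-type system
$$
V_t=-\operatorname{div}J,\qquad J_t=\nabla\big(\Delta V-N(x,V)\big). \tag{17}
$$

**Proposition 6.** *Let $(V,J):\mathbb R\to\mathcal H\times L^2$ be a bounded, weakly continuous, radial distributional solution of (17). If $\|J(t)\|_2^2+U(V(t))\le0$ for all $t$, then $V\equiv0$.*

*Proof.* Define $\Lambda(t)\ge0$ by $\Lambda^m=\int(V-r^{2p})_+^q$. Radial functions satisfy $|V(r)|\le C\|V\|_{\mathcal H}\,r^{1/2}$ for $r\ge1$, so $\Lambda$ is bounded. The class of solutions considered is invariant under time translation, time reversal and the rescaling
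$$
(V,J)\mapsto\big(\lambda^{-2p}V,\lambda^{1-2p}J\big)(\lambda x,\lambda^2t),
$$
which divides $\Lambda$ by $\lambda$.

**Step 1: bounds in terms of $\Lambda$.** Write $\operatorname{sgn}(S)|S|^q=|S|^q-2(-S)_+^q$ and apply Taylor's formula to $|S|^q$ at $S=r^{2p}$. This gives
$$
b\ge\gamma\beta V^2(r^{2p}+|V|)^{-1/p}-\tfrac{4\gamma}q(V-r^{2p})_+^q .
$$
The energy condition therefore implies
$$
\|J\|_2^2+\|\nabla V\|_2^2+\int V^2(r^{2p}+|V|)^{-1/p}\le C\Lambda^m .
$$
In particular, $V=0$ whenever $\Lambda=0$.

If $\Lambda=1$, then $|V|\le C$ at some radius in $[1,2]$, and hence $|V|\le Cr^{1/2}$ for $r\ge1$. The last integral then controls $\int_{r>1}V^2/r^2$, and Poincaré's inequality controls $V$ on $r<1$. By scaling, there is $R_0\geq1$ such that, whenever $\Lambda\le2$,
$$
\|J\|_2^2+\|V\|_{\mathcal H}^2\le C\Lambda^m,\qquad |V|\le r^{2p}\ \text{ for }r\ge R_0 . \tag{18}
$$

**Step 2: the core cannot remain at rest.** We claim that there are $\tau,\kappa>0$ such that, if $\Lambda(t_0)=\Lambda_0>0$ and $I$ is an interval of length $\tau\Lambda_0^2$ with endpoint $t_0$, then
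$$
\Lambda\le2\Lambda_0\ \text{ on }I,\qquad\Lambda>0\ \text{ on }I,\qquad\int_I\|J\|_2^2\,dt\ge\kappa\Lambda_0^{m+2}. \tag{19}
$$
By the invariances, take $t_0=0$, $\Lambda_0=1$ and $I=[0,\tau]$.

The first equation in (17) bounds $V_t$ in $H^{-1}$. By interpolation, $V$ is $\frac12$-Hölder continuous in time with values in $L^2_{\rm loc}$. So $\Lambda$ is continuous. By (18), it has a universal modulus of continuity while $\Lambda\le2$. This gives $\frac12\le\Lambda\le2$ on $I$ for a universal $\tau$.

If no $\kappa$ existed, there would be solutions with $\int_I\|J_n\|_2^2\to0$. A subsequence of $V_n$ would converge in $C(I;L^2_{\rm loc})$ to a time-independent radial $V\in\mathcal H$ with $\Lambda=1$, such that $\Delta V-N(x,V)$ is a constant $k$. Testing on the annulus $R<r<2R$ and using (4) gives $|k|R^d\le CR^{d/2-1}$, so $k=0$. This contradicts Lemma 1(ii).

**Step 3: a virial inequality.** Rescale so that $\Lambda\le1$ for all $t$. Identify radial vector fields with their radial components. Let
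$$
Y=(2p+d)\,r\int_0^1V(\theta r)\theta^{d-1}d\theta-rV .
$$
Then $\operatorname{div}Y=ZV$ and $Y_t=-(2p+d)J+r\operatorname{div}J$. Minkowski's inequality gives $\|Y/(r\sqrt{1+r^2})\|_2\le C\|V\|_{\mathcal H}$.

For $\epsilon\in(0,1)$, choose a smooth compactly supported $\chi(r)\in[0,1]$ with $\chi=1$ on $r\le R_0$ and $|r\chi'|+|r^2\chi''|\le C\epsilon$. A fixed cutoff function of $\epsilon\ln(r/R_0)$ will do. Put
$$
A(t)=\int\chi\,YJ .
$$
By (18), $|A|\le C_\epsilon\Lambda^m$. From (17),
$$
A'=\int\chi J\big(r\operatorname{div}J-(2p+d)J\big)+\int(\chi ZV+\chi'Y)(N-\Delta V).
$$
Integration by parts and (5) turn this into
$$
A'=-\frac{m+4}2\int\chi J^2+\frac m2\int\chi\,(V_r^2+b)+\mathcal R, \tag{20}
$$
where
$$
\mathcal R=\int\tfrac12r\chi'(V_r^2+b-J^2)+\chi'V_r\,ZV+(\chi'Y)_rV_r+\chi'YN .
$$
To justify (20), mollify (17) with a radial kernel, treating $N$ as a source term. After integration by parts, every term is a bilinear expression in $V,V_r,Y,J,N$, all bounded in $L^2_{\rm loc}$. One passes to the limit in the time-integrated identity and then applies (5).

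Using (4), (18) and $Y_r=ZV-(d-1)Y/r$, we get $|\mathcal R|\le C\epsilon\Lambda^m$, with $C$ independent of $\epsilon$. Since $b\ge0$ on $r\ge R_0$, we also have
$$
\int\chi(V_r^2+b)\le U(V)\le-\|J\|_2^2 .
$$
Therefore
$$
A'\le-\tfrac m2\|J\|_2^2+C\epsilon\Lambda^m .
$$
Fix $\epsilon$ small. By (19), $A$ then decreases by at least $\kappa\Lambda_0^{m+2}$ across each interval $I$ of Step 2.

**Step 4: conclusion.** Suppose $\Lambda(t_0)>0$. For $k\ge0$ define
$$
t_{k+1}=t_k+\tau\Lambda(t_k)^2,\qquad t_{-k-1}=t_{-k}-\tau\Lambda(t_{-k})^2 .
$$
The sequence $A(t_k)$, $k\in\mathbb Z$, is strictly decreasing and bounded. Hence $\sum_k\Lambda(t_k)^{m+2}<\infty$. But then $A(t_k)\to0$ both as $k\to+\infty$ and as $k\to-\infty$, which is impossible for a strictly decreasing sequence. So $\Lambda\equiv0$ and $V\equiv0$. ∎

### 4.4. Departure from the super-Gausson

A solution with real datum extends to all $t\in\mathbb R$ by $\psi(-t)=\overline{\psi(t)}$. Write $\lambda(t)=\lambda(\psi(t))$, which is continuous and even.

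**Lemma 7.** *There are $\lambda_*\in(0,1)$ and $T_*>0$ with the following property. For every solution as in Theorem 2(b) and every $t_0$ with $0<\lambda(t_0)\le\lambda_*$, there is $t$ such that $|t-t_0|\le T_*\lambda(t_0)^2$ and $\lambda(t)=2\lambda(t_0)$.*

*Proof.* Suppose not. After time translations, there are radial solutions $\psi_n$ on $\mathbb R$, with mass $M(\phi)$ and energy at most $E(\phi)$ at all times, such that
$$
0<\lambda_n=\lambda(\psi_n(0))\to0,\qquad\lambda(\psi_n(t))<2\lambda_n\quad\text{for }|t|\le n\lambda_n^2 .
$$
Evaluating the right sides at $(\lambda_ny,\lambda_n^2t)$, define
$$
V_n=\lambda_n^{-2p}(|\psi_n|-\phi),\qquad\varrho_n=\tfrac12\lambda_n^{-2p}(|\psi_n|^2-1),\qquad J_n=\lambda_n^{1-2p}j_n .
$$
By Lemma 4, $V_n$ is bounded in $\mathcal H$, uniformly for $|t|\le n$. Hence $|\psi_n|\to1$ in $L^2_{\rm loc}(dy)$, and $\varrho_n-(V_n-|y|^{2p})\to0$ in $L^1_{\rm loc}(dy)$.

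The identity $|j|^2=|\psi|^2(|\nabla\psi|^2-|\nabla|\psi||^2)$ shows that $J_n=|\psi_n|\tilde J_n$, where $\|\tilde J_n\|_2^2=\lambda_n^{-m}K(\psi_n)$ is bounded. The conservation laws (8) become
$$
\partial_t\varrho_n=-\operatorname{div}J_n,\qquad
\partial_tJ_n=\nabla\Delta\varrho_n-\nabla\big[\lambda_n^{2-2p}(P(|\psi_n|^2)-P(1))\big]-\operatorname{div}\Theta_n,
$$
where $\Theta_n=2\lambda_n^{2-2p}\operatorname{Re}(\nabla_x\psi_n\otimes\nabla_x\bar\psi_n)$ is $O(\lambda_n^{2p})$ in $L^1_{\rm loc}(dy)$. For the pressure,
$$
P(a^2)-P(1)\sim-\gamma|a-1|^\beta\ \ (a\to1),\qquad|P(a^2)-P(1)|\le C(|a-1|^\beta+|a-1|^\ell).
$$

So $\varrho_n$ and $J_n$, tested against any fixed test function, are uniformly Lipschitz in $t$. Along a subsequence and for every $t$, we obtain $V_n(t)\to V(t)$ weakly in $\mathcal H$ and strongly in $L^2_{\rm loc}$, and $\tilde J_n(t)\rightharpoonup J(t)$ in $L^2$. The pressure term converges to $-\gamma\big||y|^{2p}-V\big|^\beta$ in $L^1_{\rm loc}$. Since $\Delta|y|^{2p}=\gamma|y|^{2p-2}$, the pair $(V,J)$ is a bounded, weakly continuous, radial solution of (17) on $\mathbb R$.

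Fix $t$ and apply Lemma 4 to $\psi_n(\lambda_n^2t)$ along a further subsequence. The mass constraint gives $h\perp\phi$, so $Q(h)\ge0$ by Proposition 5. Since $\mathcal E_n\le-\|\tilde J_n(t)\|_2^2$, we obtain
$$
U(V(t))\le U(V(t))+Q(h)\le-\|J(t)\|_2^2 .
$$
Proposition 6 gives $V\equiv0$.

At $t=0$ it follows that $Q(h)=0$. As $h$ is radial and orthogonal to $\phi$, Proposition 5 gives $h=0$. The last assertion of Lemma 4 now yields $E(\psi_n(0))>E(\phi)$ for large $n$, a contradiction. ∎

*Proof of Theorem 2(b).* Let $0<\bar\lambda\le\lambda_*$. Starting from $\lambda(0)>0$, apply Lemma 7 repeatedly until $\lambda(t)\ge\bar\lambda$. The time steps form a geometric series, so this happens at some $|t|\le\frac43T_*\bar\lambda^2$. By evenness we may take $t\ge0$. At that time
$$
\bar\lambda^m\le\int\omega_{\bar\lambda}v^2\le2\bar\lambda^{-2}\|v\|_2^2 .
$$
Setting $T=\frac43T_*\bar\lambda^2$ and noting that $(m+2)/4=p+d/4$, we obtain (2).

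To construct the data, use Proposition 2 to choose a radial $V_0\in C_c^\infty$ with $U(V_0)<0$. Fix a nonzero radial $\zeta\in C_c^\infty(\{1<r<2\})$ with $\zeta\ge0$, and put
$$
u_\lambda=\phi+\lambda^{2p}V_0(x/\lambda)+\theta_\lambda\zeta .
$$
Choose $\theta_\lambda=O(\lambda^{2p+d})$ so that $M(u_\lambda)=M(\phi)$. Then $u_\lambda>0$ for small $\lambda$, and $u_\lambda-\phi\to0$ in $H^1\cap C^2$. By (10) and (13),
$$
E(u_\lambda)-E(\phi)=\lambda^m\big(U(V_0)+o(1)\big)+O(\theta_\lambda^2)<0
$$
for small $\lambda$.

By Lemma 3, there are radial solutions with data $u_\lambda$, and a subsequence converges in $C([0,T_0];L^2)$ to a solution $\psi$ with datum $\phi$. The constants in (2) do not depend on $\lambda$, so $\psi$ also satisfies (2).

For each $t_0\ge0$, the function equal to $\phi$ for $t\le t_0$ and to $\psi(t-t_0)$ for $t\geq t_0$ is again a solution. These solutions are distinct, since by (2) their departure times are exactly $t_0$. ∎

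## 5. Conclusion

Super-Gaussons are spectrally stable for all $p>1$ and all $d$, which confirms and extends the numerical finding of [7]. Their nonlinear stability is decided instead by the sign of the core energy $U$. Below $p_*(d)$ they are orbitally stable. Above it they can be left in finite time without any perturbation. The second regime contains every $p>1$ in one dimension and every $p\ge2$ in two and three dimensions. This does not conflict with the collision simulations of [7], which use a regularized equation and profiles of height below one.

Two questions remain open. The borderline case $p=p_*(d)$, $d\ge2$, is not covered. Also, the departing solutions conserve mass and satisfy the energy inequality, but we have not shown that they conserve energy exactly. The bound (2) holds for every radial solution from the stated data, including any that conserve energy.
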